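# Minimal multipole rank of the Mermin-Ho relation in spin-$F$ Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The su($2F+1$) Mermin-Ho relation gives the vorticity of a spin-$F$ condensate in terms of $4F(F+1)$ multipole fields with ranks up to $2F$. We prove that the ranks up to $\lfloor\sqrt{4F+1}\rfloor$ determine the vorticity, outside a set of states of measure zero, through an exact relation with rational coefficients. Only $4F+1$ linear combinations of these multipoles are needed. Both the rank and the number of fields are optimal for every $F$.

## I. INTRODUCTION

A superfluid with internal degrees of freedom can carry vorticity without any singularity. In $^3$He-$A$ this vorticity is fixed by the texture of a single vector through the Mermin-Ho relation [1], and the same is true of a fully polarized spinor Bose-Einstein condensate (BEC) [2]. For variable polarization more fields are required. Yukawa and Ueda obtained a relation for spin 1 in terms of the spin vector and the nematicity, which together form the eight su(3) generators [3]. Yukawa extended it to spin $F$ by using all $4F(F+1)$ generators of su($2F+1$) [4]. Hydrodynamic descriptions for general spin likewise retain the complete internal state [5,6].

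The internal state has only $4F$ real parameters, so that most of these generators are redundant. Here we determine how far the sequence of spin vector, nematicity, octupole, and so on must be continued before it fixes the vorticity. The answer is the rank

$$K_*=\left\lfloor\sqrt{4F+1}\right\rfloor. \tag{1}$$

The question is related to pure-state tomography. If the observables can be chosen freely, $4F+1$ expectation values are necessary and sufficient to identify almost every pure state [7]. Generic observables and the identification of all pure states are treated in Refs. [8,9]. These results do not decide whether a prescribed family, such as the low-rank multipoles, is sufficient. That problem is equivalent to recovering a symmetric multiqubit state from its marginals, which has been studied for few qubits and for special families [10]. A parameter count in terms of Majorana stars appears in Ref. [11], and recovery from the two *highest* ranks is the subject of Ref. [12]. To our knowledge, the threshold (1) has not been established before.

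Our proof uses the stress criterion of Connelly [13], which Singer and Cucuringu adapted to low-rank matrices [14]. The main new step is to construct the required stress out of low-rank multipoles for every spin.

Section II states the truncated relation and reduces it to a reconstruction formula, which is proved in Sec. III. Section IV proves optimality, and Sec. V discusses the scope of the results. The stress is constructed in Appendices A and B.

## II. TRUNCATED MERMIN-HO RELATION

Let $F$ be a positive integer or half-integer, and put $n=2F$ and $N=n+1$. A *texture* is a smooth field of normalized order parameters $\xi(\mathbf r)\in\mathbb C^N$. Its superfluid velocity is $\mathbf v=(\hbar/M)\,\mathrm{Im}\,\xi^\dagger\nabla\xi$, where $M$ is the atomic mass. The local *state* is $P=\xi\xi^\dagger\in\mathbb{CP}^n$, and "almost every state" refers to the unitarily invariant measure. Since $(\nabla P)\xi=(1-P)\nabla\xi$, the vorticity is

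$$\nabla\times\mathbf v=-\frac{i\hbar}{M}\,\mathrm{tr}\,(P\,\nabla P\times\nabla P). \tag{2}$$

We choose the su($N$) generators $\Lambda_a$ to be Hermitian multipole operators ordered by rank, with

$$\mathrm{tr}\,\Lambda_a\Lambda_b=2\delta_{ab},\qquad [\Lambda_a,\Lambda_b]=i\sum_cf_{abc}\Lambda_c .$$

There are $2k+1$ of rank $k$ for each $k=1,\dots,2F$. Thus the first $L=K(K+2)$ generators are those of rank at most $K$. With $\lambda_a=\mathrm{tr}\,P\Lambda_a$ we have $P=1/N+\frac12\sum_a\lambda_a\Lambda_a$, and Eq. (2) becomes the relation of Refs. [3,4],

$$\nabla\times\mathbf v=\frac{\hbar}{8M}\sum_{a,b,c=1}^{N^2-1}f_{abc}\,\lambda_c\,\nabla\lambda_a\times\nabla\lambda_b. \tag{3}$$

Our main result consists of the following three statements.

**(i)** *For $K_*\le K\le 2F$ there are real polynomials $D$ and $W_{ab}=-W_{ba}$ in $\lambda=(\lambda_1,\dots,\lambda_L)$, with $D\neq0$ at almost every state, such that every texture satisfies*

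$$D(\lambda)^3\,\nabla\times\mathbf v=\frac{\hbar}{2M}\sum_{a,b=1}^{L}W_{ab}(\lambda)\,\nabla\lambda_a\times\nabla\lambda_b. \tag{4}$$

**(ii)** *A relation of the same form holds for $4F+1$ suitable real linear combinations of the multipoles of rank at most $K_*$.*

**(iii)** *Fix any $\ell\le4F$ observables. For almost every state $P_0$ there are two textures, the first equal to $P_0$ at the origin, whose $\ell$ expectation values agree everywhere but whose vorticities at the origin differ.*

The condition $K<K_*$ is equivalent to $K(K+2)\le4F$. Statement (iii) therefore excludes every lower rank, even for formulas that are nonlocal or contain higher derivatives. Table I compares the two relations.

**TABLE I.** Ranks and numbers of fields in the su($N$) relation and in the truncated relation.

| $F$ | 1 | 3/2 | 2 | 3 | 6 | 8 |
|---|---|---|---|---|---|---|
| Highest rank in Eq. (3) | 2 | 3 | 4 | 6 | 12 | 16 |
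| Minimal rank $K_*$ | 2 | 2 | 3 | 3 | 5 | 5 |
| Fields in Eq. (3) | 8 | 15 | 24 | 48 | 168 | 288 |
| Fields of rank $\le K_*$ | 8 | 8 | 15 | 15 | 35 | 35 |
| Minimal number of fields | 5 | 7 | 9 | 13 | 25 | 33 |

In Sec. III we show that there are a real polynomial $D$, nonzero at almost every state, and a Hermitian matrix polynomial $R$ such that

$$D(\lambda)\,P=R(\lambda)\quad\text{for all states }P. \tag{5}$$

This implies (i). Indeed, $\nabla R=D\nabla P+P\nabla D$. The terms containing $\nabla D$ drop out of $\mathrm{tr}(R\,\nabla R\times\nabla R)$, because $\mathrm{tr}\,P\nabla P=0$ and $\nabla D\times\nabla D=0$. The trace therefore equals $D^3\,\mathrm{tr}(P\,\nabla P\times\nabla P)$, and Eq. (2) gives Eq. (4) with

$$W_{ab}=-i\,\mathrm{tr}\left(R\left[\frac{\partial R}{\partial\lambda_a},\frac{\partial R}{\partial\lambda_b}\right]\right). \tag{6}$$

The relation can also be written with the structure constants. Let

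$$C_{ab}=\tfrac12\langle\Lambda_a\Lambda_b+\Lambda_b\Lambda_a\rangle-\lambda_a\lambda_b\qquad(a,b\le L)$$

be the covariance matrix, and let $C^+$ be its Moore-Penrose inverse. Wherever $D\ne0$,

$$\nabla\times\mathbf v=\frac{\hbar}{8M}\sum_{a,b=1}^{L}\sum_{c=1}^{N^2-1}f_{abc}\,\lambda_c\,(C^+\nabla\lambda)_a\times(C^+\nabla\lambda)_b, \tag{7}$$

where $C$ and all $\lambda_c$ are functions of $\lambda_1,\dots,\lambda_L$ by Eq. (5).

To derive Eq. (7), put $\eta_a=(1-P)\Lambda_a\xi$ and $\zeta=(1-P)\delta\xi$ for a variation $\delta\xi$. Then

$$\delta\lambda_a=2\,\mathrm{Re}\,\eta_a^\dagger\zeta,\qquad \eta_a^\dagger\eta_b=C_{ab}+\frac i2\sum_cf_{abc}\lambda_c .$$

If $D\neq0$, Eq. (5) shows that $\delta\lambda=0$ forces $\zeta=0$. Hence the $\eta_a$ span $\xi^\perp$ over the reals, and $\zeta=\frac12\sum_a\eta_a(C^+\delta\lambda)_a$. Substitution in Eq. (2) gives Eq. (7). For $K=2F$ the matrix $C$ is a projector that fixes $\nabla\lambda$, and Eq. (3) is recovered.

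## III. RECONSTRUCTION OF THE STATE FROM LOW-RANK MULTIPOLES

It suffices to prove Eq. (5) for $K=K_*$. It is also enough to show that $D\ne0$ at one state, since a nonzero real-analytic function vanishes only on a null set.

### A. Explicit formulas for $F\le2$

For $F=1/2$ and $1$ we have $K_*=2F$, and we take $D=1$. For $F=3/2$ and $2$ we use the time-reversed state $\tilde P$, in which the multipoles of rank $k$ are multiplied by $(-1)^k$.

For $F=3/2$, the states $P$ and $\tilde P$ are orthogonal by Kramers' theorem. Hence

$$\Pi=P+\tilde P=\frac12+\sum_{\text{rank }2}\lambda_a\Lambda_a \tag{8}$$

projects onto a plane containing $\xi$. For $F=2$ and $P\ne\tilde P$, the difference $P-\tilde P$ is traceless and of rank two, with $\xi$ in its range. The projector onto that range is

$$\Pi=\frac{2A^2}{\mathrm{tr}A^2},\qquad A=P-\tilde P=\sum_{\text{ranks }1,3}\lambda_a\Lambda_a. \tag{9}$$

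We now select three generators. They are proportional to $F_x,F_y,F_z$ for $F=3/2$, and to $F_z$, $F_x^2-F_y^2$, $F_xF_y+F_yF_x$ for $F=2$. For these we define

$$S_a=\Pi\Lambda_a\Pi-\tfrac12\mathrm{tr}(\Pi\Lambda_a)\,\Pi,\qquad\gamma_{ab}=\mathrm{tr}\,S_aS_b.$$

If $\det\gamma\ne0$, the $S_a$ form a basis of the traceless Hermitian operators on the plane. Expanding $P-\Pi/2$ in this basis gives

$$P=\frac\Pi2+\sum_{a,b}S_a(\gamma^{-1})_{ab}\left[\lambda_b-\tfrac12\mathrm{tr}\,\Pi\Lambda_b\right]. \tag{10}$$

At the $F_z$ eigenstates $|1/2\rangle$ and $|1\rangle$, respectively, the $S_a$ are nonzero multiples of the three Pauli matrices, so that $\det\gamma\neq0$. Clearing denominators yields Eq. (5). In particular, the spin vector and the nematicity, used in Ref. [3] for spin 1, also suffice for spin $3/2$.

### B. Arbitrary spin

Let $F\ge2$, so that $K=K_*\ge3$. Let $\mathcal U$ be the complex span of $1,\Lambda_1,\dots,\Lambda_L$. We replace $\xi^*$ and $\xi$ by independent vectors $\phi,\psi\in\mathbb C^N$ and consider the polynomial map

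$$\Phi:\mathbb C^{2N}\to\mathcal U^*,\qquad\Phi(\phi,\psi)(H)=\phi^TH\psi. \tag{11}$$

Its differential annihilates $(\phi,-\psi)$ and so has rank at most $2n+1$. We call a pair *regular* if this rank is attained. The annihilator of the image of $d\Phi$ consists of those $H\in\mathcal U$ with

$$H\psi=0,\qquad\phi^TH=0. \tag{12}$$

We call such an $H$ a *stress* of the pair. Appendices A and B prove the following fact.

**(S)** *There is a regular pair that has a stress of matrix rank $n$.*

Such pairs then contain a nonempty Zariski-open set. To see this, fix a $(2n+1)$-minor of $d\Phi$ that is nonzero at the pair in (S). Where it is nonzero, Cramer's rule extends the given stress to a solution of Eq. (12) depending rationally on $(\phi,\psi)$. A nonzero $n$-minor of this solution stays nonzero on a Zariski-open set.

The Zariski closure $Z$ of the image of $\Phi$ thus has dimension $2n+1$. A generic pair $(\phi,\psi)$ is regular, has a stress $H$ of rank $n$, and is mapped to a smooth point of $Z$. The tangent space of $Z$ at that point is the image of $d\Phi_{(\phi,\psi)}$, and is therefore annihilated by $H$.

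Suppose that $\Phi(\phi',\psi')=\Phi(\phi,\psi)$. The image of $d\Phi_{(\phi',\psi')}$ lies in the same tangent space, so $H$ is also a stress of $(\phi',\psi')$. The left and right kernels of $H$ are one dimensional. Hence $\phi'\propto\phi$ and $\psi'\propto\psi$.

Consider the irreducible variety

$$\Sigma=\{\psi\phi^T:\ \phi^T\psi=1\},$$

which has dimension $2n$. We have shown that $(\lambda_1,\dots,\lambda_L)$ is generically one-to-one on $\Sigma$. A generically one-to-one map of complex varieties is birational onto its image [15]. Therefore Eq. (5) holds on $\Sigma$ with complex polynomials, and $D$ is not identically zero on $\Sigma$.

The physical states are Zariski dense in $\Sigma$, because a polynomial in $(\phi,\psi)$ that vanishes whenever $\phi=\psi^*$ vanishes identically. Thus $D\ne0$ at some physical state. Multiplying Eq. (5) by the complex conjugate of $D$ and taking the Hermitian part makes $D$ real and $R$ Hermitian. This proves Eq. (5) and statement (i).

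### C. Reduction to $4F+1$ fields

By Eq. (5) and Zariski density, the $\lambda_a$ with $a\le L$ generate the function field of $\Sigma$ for every $F$. Choose $2n$ of them as a transcendence basis. By the primitive element theorem, the resulting finite extension is generated by one linear combination of the others, which can be taken with integer coefficients. Hence $P$ is a rational function of $2n+1=4F+1$ fields. The derivation of Eq. (4) applies unchanged, and (ii) follows.

For spin 1 this reduction is elementary. We use the Cartesian basis and the Gell-Mann numbering of Ref. [3], and choose the gauge $\xi_z>0$. Then

$$\xi_z^2=\frac{1-\sqrt3\lambda_8}{3},\qquad\xi_x=\frac{\lambda_4-i\lambda_5}{2\xi_z},\qquad\xi_y=\frac{\lambda_6-i\lambda_7}{2\xi_z},$$

and the five-field relation reads

$$\nabla\times\mathbf v=\frac{3\hbar}{4M}\nabla\times\frac{\lambda_5\nabla\lambda_4-\lambda_4\nabla\lambda_5+\lambda_7\nabla\lambda_6-\lambda_6\nabla\lambda_7}{1-\sqrt3\lambda_8}. \tag{13}$$

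## IV. TEXTURES WITH EQUAL MULTIPOLES AND DIFFERENT VORTICITIES

### A. Insufficiency of $4F$ observables

Let $o:\mathbb{CP}^n\to\mathbb R^\ell$, with $\ell\le2n$, be the map given by the expectation values in (iii). It is real analytic, so its differential attains its maximal rank $r$ on an open set of full measure. Equation (2) can be written as

$$(\nabla\times\mathbf v)_z=\frac{\hbar}{M}\,\omega(\partial_xP,\partial_yP),\qquad\omega(X,Y)=-i\,\mathrm{tr}\,P[X,Y],$$

where $\omega$ is the nondegenerate Fubini-Study form.

First let $r<2n$, and let $P_0$ be a point of rank $r$. By the constant rank theorem there are coordinates centered at $P_0$ in which $o$ depends only on the first $r$ coordinates. Let $X$ be the last coordinate vector, and choose $Y$ with $\omega(X,Y)\ne0$. For small $\epsilon>0$, consider the two textures with coordinates

$$\epsilon\,(X\tanh x+Y\tanh y)\qquad\text{and}\qquad\epsilon\,Y\tanh y. \tag{14}$$

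They have identical fields $o$. The first has nonzero vorticity at the origin, and the second has none.

Next let $r=\ell=2n$. The critical values of $o$ form a null set by Sard's theorem. Since $o$ is a local diffeomorphism almost everywhere, $o(P_0)$ is a regular value for almost every $P_0$.

The map $o$ has degree zero, because its domain is closed and oriented and it is not surjective [16]. Hence there is a second state $P_1$ with $o(P_1)=o(P_0)$ at which the Jacobian has the opposite sign. Inverting $o$ near $P_1$ gives an orientation-reversing local diffeomorphism $h$ with $h(P_0)=P_1$ and $o\circ h=o$.

The orientation is defined by $\omega^n$, so $h^*\omega\neq\omega$ at $P_0$. Choose $X,Y$ on which these two forms differ. The first texture in Eq. (14), in any chart centered at $P_0$, and its image under $h$ then have the same fields $o$ and different vorticities at the origin. This proves (iii).

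The second case matters when $K(K+2)=4F$, that is, for $F=2,6,12,\dots$. For example, the spin vector and nematicity of a spin-2 BEC have as many components as the state has parameters, yet they do not determine the vorticity.

### B. Necessity of the factor $D$

Consider the texture

$$\xi=\cos\vartheta\,|F\rangle+e^{i\chi}\sin\vartheta\,|-F\rangle,\qquad\nabla\times\mathbf v=\frac\hbar M\sin2\vartheta\,\nabla\vartheta\times\nabla\chi. \tag{15}$$

For $F=1$ this family contains the dual vortices of Ref. [3]. A multipole of rank below $2F$ does not connect $|F\rangle$ with $|-F\rangle$, so its expectation value depends on $\vartheta$ alone. The right-hand side of Eq. (4) then vanishes for every $K<2F$. Consequently $D$ must vanish on all these states, including the two poles by continuity. An exceptional set is therefore unavoidable in any truncation of Eq. (3) to lower rank.

## V. SUMMARY AND DISCUSSION

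The multipoles of rank at most $K$ determine the vorticity at almost every state if and only if $K\ge\lfloor\sqrt{4F+1}\rfloor$. The minimal number of fields is $4F+1$, and the two minima are attained together. Relative to the su($N$) relation, the required rank falls from $2F$ to about $2\sqrt F$, and the number of fields from quadratic to linear in $F$.

Equation (4) fixes the vorticity everywhere, by continuity, if $D\ne0$ on a dense subset of space. This is the case for a real-analytic texture on a connected region that meets at least one state with $D\ne0$. By Fubini's theorem it is also the case for any texture after almost every uniform SU($N$) rotation. Textures confined to special states, such as Eq. (15), can lie entirely in the set $D=0$. For them one must use Eq. (3) or a relation adapted to those states.

The proof also gives a sharp result in tomography. Almost every pure spin-$F$ state is determined among pure states by its multipoles of rank at most $K$ exactly when $K\ge K_*$. Equivalently, almost every symmetric pure state of $n$ qubits is determined among such states by its $K$-body marginal exactly when $K\ge\lfloor\sqrt{2n+1}\rfloor$.

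For $F\le2$ the reconstruction from the multipoles of rank at most $K_*$ has been given in closed form. For larger $F$ we have proved that $D$ and $R$ exist, but we have not bounded their degrees or the sensitivity of the reconstruction to noise.

## APPENDIX A: CONSTRUCTION OF A REGULAR PAIR

In both appendices $K=K_*\ge3$, so that $K^2\le2n+1<(K+1)^2$. The scaling used below is the one associated with the staircase triangulation of a product of simplices [17]. Bounding a rank by such a degeneration is a standard tropical technique [18].

### 1. Matrix elements

Label the $F_z$ eigenstates $|F-j\rangle$ by $j=0,\dots,n$. The space $\mathcal U$ consists of the polynomials of degree at most $K$ in the spin matrices. The operators $F_z^s$ with $s\le K$ and $F_z^sF_\pm^d$ with $d\ge1$, $s+d\le K$ are independent. They number $(K+1)^2$, so they form a basis. Hence $H\in\mathcal U$ if and only if

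$$H_{ij}=c_{ij}\,p_{j-i}(i),\qquad\deg p_d\le K-|d|. \tag{A1}$$

Here the $p_d$ are polynomials, with $p_d=0$ for $|d|>K$. The number $c_{ij}$ is the nonzero $(i,j)$ element of $F_\pm^{|j-i|}$.

### 2. A lattice path

Consider a walk of $2n$ steps $\pm1$ that starts and ends at height zero. Let $m_d$ be the number of its visits to height $d$, endpoints included. We need a walk with three properties:

- (a) $m_d\le K+1-|d|$ for $|d|\le K$, and $m_d=0$ otherwise.
- (b) $m_1\le K-1$.
- (c) The sequence of heights $0,-1,0$ occurs exactly once.

Let $T_h$ be the excursion straight from $0$ to $h$ and back, with $T_0$ empty. The positive excursions $T_K,T_{K-2},\dots$ together visit each height $d=1,\dots,K$ exactly $K+1-d$ times. We concatenate

$$\begin{aligned}&T_3,T_5,\dots,T_K,\ \ T_{-1},T_{-3},\dots,T_{-K}&&(K\text{ odd}),\\&T_1,\ T_4,T_6,\dots,T_K,\ \ T_{-1},\ T',\ T_{-6},\dots,T_{-K}&&(K\text{ even}).\end{aligned}$$

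Here $T'$ runs $0\to-4\to-1\to-2\to0$. The pair $T_{-1},T'$ visits each height as often as the pair $T_{-2},T_{-4}$.

Each list has $K$ excursions, so $m_0=K+1$, and (a)–(c) hold. All the bounds in (a) are attained, except that $m_1$ is smaller by one and, for even $K$, so is $m_2$. The number of points, $2n_0+1$, is thus the largest odd integer below $(K+1)^2$. It follows that $0\le n_0-n\le K$. Replacing $T_K$ by $T_{K-(n_0-n)}$ gives length $2n$ and preserves (a)–(c).

Let each down step increase $i$ and each up step increase $j$. The walk becomes a monotone lattice path $\Gamma$ from $(0,0)$ to $(n,n)$, and the height of a point $(i,j)$ is $j-i$. We shall use the following property twice.

**(P)** *A matrix supported on $\Gamma$ whose row and column sums vanish is zero.*

Indeed, the first point of the path is alone in its row or in its column, so its entry is zero. We delete that point and repeat.

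### 3. Scaling

For $1\le k,l\le n$, the *cell* $(k,l)$ is the unit square with opposite corners $(k-1,l-1)$ and $(k,l)$. We call it *upper* if the $k$th down step precedes the $l$th up step, and *lower* otherwise. An upper cell stays upper when $k$ decreases or $l$ increases. A lower cell stays lower under the opposite moves. Define

$$e_{ij}=\#\{\text{upper }(k,l):k>i,\ l\le j\}+\#\{\text{lower }(k,l):k\le i,\ l>j\}. \tag{A2}$$

We have $e_{ij}=0$ exactly when the first $i$ down steps and the first $j$ up steps precede all the others, that is, when $(i,j)\in\Gamma$.

In the following combination, the contributions of all cells other than $(k,l)$ cancel:

$$e_{k-1,l}+e_{k,l-1}-e_{kl}-e_{k-1,l-1}=1. \tag{A3}$$

The function $(i-j)^2/2$ obeys the same equation. Hence $e_{ij}=\alpha_i+\beta_j+(i-j)^2/2$ for some real $\alpha_i,\beta_j$.

For $t>0$ we take $\phi_i=t^{\alpha_i}$ and $\psi_j=t^{\beta_j}$, and replace $p_d$ in Eq. (A1) by $t^{d^2/2}p_d$. Then

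$$B_{ij}\equiv\phi_iH_{ij}\psi_j=t^{e_{ij}}c_{ij}\,p_{j-i}(i). \tag{A4}$$

Let $\mathcal L_t$ send $p=(p_d)$ to the row and column sums of $B$. It is polynomial in $t$. Its values lie in the $(2n+1)$-dimensional space $\mathcal V$ in which the row sums and the column sums have the same total. For $t>0$ it is the transpose of $d\Phi$ up to invertible rescalings, and its kernel consists of the stresses.

Let $\mathcal P$ be the space of $p$ with $\deg p_d<m_d$ for all $d$, where $p_d=0$ if $m_d=0$. It has dimension $2n+1$ and is allowed in Eq. (A1) by (a). At $t=0$, Lagrange interpolation identifies $\mathcal P$ with the matrices $B$ supported on $\Gamma$. By (P), the map $\mathcal L_0:\mathcal P\to\mathcal V$ is injective, and hence invertible. The same holds for small $t>0$, so the pair $(\phi,\psi)$ is regular.

## APPENDIX B: CONSTRUCTION OF A STRESS OF RANK $n$

### 1. The stress to first order

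Let

$$q(i)=\prod_{(i',i'+1)\in\Gamma}(i-i').$$

Define $p^{(0)}$ by $p_1^{(0)}=q$ and $p_d^{(0)}=0$ for $d\neq1$. This choice is allowed in Eq. (A1) by (b), and it gives $B=0$ at $t=0$. Therefore

$$p(t)=p^{(0)}-(\mathcal L_t|_{\mathcal P})^{-1}\mathcal L_t\,p^{(0)}=p^{(0)}+t\,p^{(1)}+O(t^2),\qquad p^{(1)}\in\mathcal P, \tag{B1}$$

is analytic at $t=0$ and defines a stress for small $t>0$. We claim that

$$p^{(1)}_{-1}(i)\neq0\qquad\text{whenever }(i,i-1)\notin\Gamma. \tag{B2}$$

Write $B=tB^{(1)}+O(t^2)$. The row and column sums of $B^{(1)}$ vanish. On $\Gamma$ its entries are $c_{ij}p^{(1)}_{j-i}(i)$. Off $\Gamma$ it is nonzero exactly at the points of height $1$ with $e_{ij}=1$.

Suppose that $e_{ij}=1$ and that the cell counted in Eq. (A2) is upper. By monotonicity this cell is $(i+1,j)$, and neither $(i+2,j)$ nor $(i+1,j-1)$ is an upper cell. Thus the $(i+1)$th down step is immediately followed by the $j$th up step. The point $(i,j)$ is then the fourth corner of a valley of $\Gamma$ whose bottom has height $j-i-2$. Conversely, the fourth corner of any valley has $e=1$. If the counted cell is lower, the point is in the same way the fourth corner of a peak of height $j-i+2$.

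The off-path entries of $B^{(1)}$ therefore belong to the unique valley $0,-1,0$ and to the peaks $2,3,2$. On the corners of any cell, the pattern

$$\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$$

has zero row and column sums. We subtract multiples of these patterns from $B^{(1)}$ to cancel its off-path entries. By (P), the remainder is zero.

Hence, among the $m_{-1}$ path points of height $-1$, the polynomial $p^{(1)}_{-1}$ is nonzero at the valley and zero at all the others. Its degree is at most $m_{-1}-1$, so it has no further zeros. This proves Eq. (B2).

### 2. Orders of the partial sums

Define an $n\times n$ matrix by

$$G_{kl}=\sum_{i<k,\ j\ge l}B_{ij}=\sum_{i\ge k,\ j<l}B_{ij}\qquad(1\le k,l\le n). \tag{B3}$$

The two sums agree because each equals $-\sum_{i<k,\,j<l}B_{ij}$. The matrix $G$ is obtained from $B$ by left and right multiplication, so

$$\mathrm{rank}\,G\le\mathrm{rank}\,B=\mathrm{rank}\,H\le n .$$

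It remains to show that $\det G\ne0$.

The *outer corner* of the cell $(k,l)$ is $(k-1,l)$ if the cell is upper, and $(k,l-1)$ if it is lower. Let $g_{kl}$ be the value of $e$ at this corner.

For an upper cell, $g_{kl}$ counts the upper cells with $k'\ge k$ and $l'\le l$, whereas $e_{k,l-1}$ counts only those with $k'>k$ and $l'<l$. In particular, $g_{kl}$ increases strictly when $k$ decreases or $l$ increases. The transposed statements hold for lower cells. In both cases

$$g_{kl}=\max(e_{k-1,l},\,e_{k,l-1})\ge1, \tag{B4}$$

so outer corners lie off $\Gamma$.

We use the first sum in Eq. (B3) for upper cells and the second for lower cells. By the strict monotonicity just noted, every term other than the outer corner has $e_{ij}\ge g_{kl}+1$. Moreover, $p_d=O(t)$ for $d\ne1$. For a lower diagonal cell, only negative heights occur in the sum. The diagonal elements are therefore

$$G_{kk}=\begin{cases}t^{g_{kk}}\,[\,c_{k-1,k}\,q(k-1)+O(t)\,]&\text{(upper cell)},\\[2pt] t^{g_{kk}+1}\,[\,c_{k,k-1}\,p^{(1)}_{-1}(k)+O(t)\,]&\text{(lower cell)}.\end{cases} \tag{B5}$$

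Both leading coefficients are nonzero, by the definition of $q$ and by Eq. (B2).

An off-diagonal cell can have an outer corner of height $1$ only if $l=k+2$. Thus

$$G_{k,k+2}=O(t^{g_{k,k+2}}),\qquad G_{kl}=O(t^{g_{kl}+1})\quad(l\ne k,\ k+2). \tag{B6}$$

### 3. Dominance of the diagonal

The exponents satisfy the Monge inequality

$$g_{k,l+1}+g_{k+1,l}\ge g_{kl}+g_{k+1,l+1}+1. \tag{B7}$$

There are three cases to check.

- If $(k,l)$ and $(k+1,l+1)$ are both upper, Eqs. (B4) and (A3) bound the left side below by $e_{k-1,l+1}+e_{kl}=e_{k-1,l}+e_{k,l+1}+1$, which is the right side.
- If both are lower, they bound it below by $e_{kl}+e_{k+1,l-1}=e_{k,l-1}+e_{k+1,l}+1$, which is again the right side.
- If one is upper and the other lower, monotonicity shows that $g_{k,l+1}$ exceeds the exponent of the upper cell and $g_{k+1,l}$ exceeds that of the lower cell.

Put $\bar g_{kl}=g_{kl}-(k-l)^2/2$. Summing Eq. (B7) over a rectangle gives

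$$\bar g_{kl'}+\bar g_{k'l}\ge\bar g_{kl}+\bar g_{k'l'}\qquad(k<k',\ l<l').$$

Removing an inversion from a permutation $\sigma$ therefore never increases $\sum_k\bar g_{k\sigma(k)}$. Hence

$$\sum_kg_{k\sigma(k)}-\sum_kg_{kk}\ge\frac12\sum_k[\sigma(k)-k]^2. \tag{B8}$$

By Eqs. (B5), (B6), and (B8), the order in $t$ of the term of $\det G$ belonging to $\sigma$ exceeds that of $\prod_kG_{kk}$ by at least

$$\sum_k\left\{\tfrac12[\sigma(k)-k]^2-\delta_{\sigma(k),k+2}\right\}.$$

Each summand vanishes if $\sigma(k)=k$ and is positive otherwise. The diagonal product is thus the unique term of lowest order, and $\det G\neq0$ for small $t>0$. The stress (B1) has rank $n$, which proves (S).

## References

[1] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976).

[2] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); K. Kudo and Y. Kawaguchi, arXiv:1009.1671.

[3] E. Yukawa and M. Ueda, *Nonholonomy of order parameters and su(3) vortices in spin-1 Bose-Einstein condensates*, arXiv:1804.05518.

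[4] E. Yukawa, *su(N) Mermin-Ho relation*, arXiv:2111.13640.

[5] R. Barnett, D. Podolsky, and G. Refael, arXiv:0812.3403.

[6] Z.-H. Liu and M. Huang, arXiv:2611.22615.

[7] S. T. Flammia, A. Silberfarb, and C. M. Caves, Found. Phys. **35**, 1985 (2005).

[8] F. J. Király and M. Ehler, arXiv:1402.4053.

[9] T. Heinosaari, L. Mazzarella, and M. M. Wolf, arXiv:1109.5478.

[10] N. Linden, S. Popescu, and W. K. Wootters, Phys. Rev. Lett. **89**, 207901 (2002); A. R. Usha Devi, Sudha, and A. K. Rajagopal, arXiv:1003.2450; T. Xin *et al.*, arXiv:1604.02046.

[11] J. L. Romero, A. B. Klimov, A. Z. Goldberg, G. Leuchs, and L. L. Sánchez-Soto, arXiv:2401.07904.

[12] A. Abdesselam and J. Chipalkatti, Ann. Inst. Fourier **59**, 1671 (2009).

[13] R. Connelly, Discrete Comput. Geom. **33**, 549 (2005).

[14] A. Singer and M. Cucuringu, arXiv:0902.3846.

[15] J. Harris, *Algebraic Geometry: A First Course* (Springer, 1992), Lecture 7.

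[16] J. Milnor, *Topology from the Differentiable Viewpoint* (University Press of Virginia, 1965), Sec. 5.

[17] I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants* (Birkhäuser, 1994), Chap. 7.

[18] J. Draisma, J. Pure Appl. Algebra **212**, 349 (2008).
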